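\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{\bf Desingularization of double covers of regular threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be an excellent regular scheme of dimension $3$ whose closed points have perfect residue fields, and let $Y\to Z$ be a normal double cover. We desingularize $Y$ by finitely many normalized blowing-ups along regular centers contained in the singular locus. Every intermediate scheme is a double cover of a regular scheme and has explicit equations. The characteristic is arbitrary, equal or mixed.
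\end{abstract}

\tableofcontents

\section{Introduction}

Cossart and Piltant proved that every reduced separated noetherian excellent scheme of dimension $3$ has a resolution of singularities (\cite{CP}, Theorem 1.1). Their resolution is patched together from local uniformizations, and is not constructed by blowing-up regular centers. The heart of their proof is a local theorem on covers of degree $p$ in residue characteristic $p$. Recall that a blowing-up of a hypersurface is \emph{Hironaka-permissible} if its center is regular and the multiplicity is constant along it. For $p=2$ the local theorem reads as follows.

\begin{theorem}[\cite{CP}, Theorem 1.5]\label{CP}
Let $R$ be an excellent regular local ring of dimension $3$ and of residue characteristic $2$. Suppose that $Y=\Spec R[W]/(W^2+f_1W+f_2)$ is reduced. For each valuation of $Y$ centered above the closed point of $\Spec R$, some composition of local Hironaka-permissible blowing-ups makes the center of the valuation a regular point.
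\end{theorem}

In the introduction of \cite{CP}, the authors express the hope that such a statement holds with global blowing-ups, whose centers are invariant under the Galois group. We prove this for the following covers, when the residue fields are perfect.

\begin{definition}
A \emph{normal double cover} of an integral noetherian regular scheme $Z$ is a finite flat morphism $Y\to Z$ of degree $2$ with $Y$ integral and normal.
\end{definition}

\begin{example}\label{flat}
Let $Z$ be excellent, and let $Y$ be its normalization in a quadratic extension of $K(Z)$, separable or not. Then $\mathcal O_Y$ is locally free over $\mathcal O_Z$ in codimension $\le 2$, and $\mathcal O_Y/\mathcal O_Z$ has depth $\ge2$ at the other points. This quotient is therefore reflexive of rank $1$, hence invertible. So $Y\to Z$ is a normal double cover. For $Z=\mathbb P^2_\Z$ we get integral models of double planes.
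\end{example}

When $\dim Z=2$, Liu showed that Lipman's desingularization \cite{Lip} of $Y$ runs through double covers of regular surfaces, and he gave their equations (\cite{Liu}, Theorem 3.4 and Proposition 3.3). Our main result extends this to dimension $3$, where there is no analogue of Lipman's theorem to ensure termination.

\begin{theorem}\label{main}
Let $Z$ be an integral noetherian excellent regular scheme of dimension $\le3$ whose closed points have perfect residue fields. Let $Y\to Z$ be a normal double cover. There is a commutative diagram
\[
\xymatrix{
Y_n\ar[r]\ar[d]&Y_{n-1}\ar[r]\ar[d]&\cdots\ar[r]&Y_0=Y\ar[d]\\
Z_n\ar[r]&Z_{n-1}\ar[r]&\cdots\ar[r]&Z_0=Z}
\]
whose vertical arrows are normal double covers, with the following properties.
\begin{enumerate}[\rm (1)]
\item The scheme $Y_n$ is regular.
\item $Z_{i+1}\to Z_i$ is the blowing-up of a regular integral closed subscheme $C_i$. The reduced pre-image of $C_i$ is isomorphic to $C_i$ and lies in the singular locus of $Y_i$, and $Y_{i+1}\to Y_i$ is the normalized blowing-up along it.
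\item $Y_n\to Y$ is a composition of Hironaka-permissible blowing-ups with singular centers, invariant under $\operatorname{Aut}(Y/Z)$. In particular it is projective, and it is an isomorphism over the regular locus of $Y$.
\end{enumerate}
\end{theorem}

The equations have the same shape as for surfaces. Let $W^2+f_1W+f_2$ be a suitable local equation of $Y_i$, let $\lambda$ be Liu's multiplicity at the generic point of $C_i$, and put $r=[\lambda/2]$. On a chart where the exceptional divisor is $s=0$, the equation of $Y_{i+1}$ is
\begin{equation}\label{equation}
W_1^2+(f_1/s^r)W_1+f_2/s^{2r}=0,\qquad W_1=W/s^r .
\end{equation}
As a consequence we get the simultaneous resolution, in the sense of Abhyankar \cite{Ab}, of morphisms of degree $2$ between threefolds (Corollary~\ref{sim}).

\medskip
When $2$ is invertible, the problem is essentially the embedded resolution of the branch surface \cite{CJS}. Purely inseparable covers of smooth threefolds were treated in Cossart's thesis \cite{Co}, which extends work of Giraud \cite{Gi}. From it Posva \cite{Po} deduced that $1$-foliations on threefolds over an algebraically closed field of characteristic $2$ can be made regular. To our knowledge, Theorem~\ref{main} is new for separable covers in characteristic $2$ and for covers in mixed characteristic $(0,2)$. We do not treat imperfect residue fields, which are allowed in Theorem~\ref{CP} and in \cite{Liu}.

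The proof does not use Theorem~\ref{CP}, but it borrows several tools. Characteristic polyhedra and the invariants $\alpha,\beta,\delta$ of a polygon are due to Hironaka (\cite{Hi}, see also \cite{CJS}). The invariants $\eps,\omega$ and the two kinds of permissible curves are variants of those of \cite{CP}, as is the projection of a polyhedron from one of its vertices. The possible increase of $\eps$ was studied by Moh \cite{Mo}. What we add is a rule for choosing centers that can be followed globally, and the proof that it terminates. The rule is to blow up a permissible curve whenever there is one.

\medskip
The invariants are defined in \S\ref{s2}, and their behavior under one blowing-up is studied in \S\ref{s3}. In \S\ref{s4} we show that $\eps$ must jump infinitely often along an infinite sequence obeying the rule. This is ruled out in \S\S\ref{s5}--\ref{s6}. The algorithm and the proof of Theorem~\ref{main} are in \S\ref{s7}. Throughout, $Y\to Z$ is as in that theorem.

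\section{The multiplicities \texorpdfstring{$\lambda$, $\eps$ and $\omega$}{lambda, epsilon and omega}}\label{s2}

\subsection{Initial forms and polyhedra}

Let $R$ be a local ring of $Z$, with residue field $\kappa$ of characteristic $p\ge0$. Let $h=W^2+f_1W+f_2$ be an equation of $Y$, and put $\Delta=f_1^2-4f_2$.

Let $v$ be a valuation which is non-negative on $R$. Give $W$ the weight $\frac12\min\{2v(f_1),v(f_2)\}$. We call $W$ \emph{optimal} if the initial polynomial $\ini_vh$ is not a square. A translation of an optimal $W$ either lowers its weight or translates $\ini_vh$. Hence $\lambda_v=\min\{2v(f_1),v(f_2)\}$ does not depend on the optimal $W$.

We call $v$ \emph{separable} if $\lambda_v=v(\Delta)$, and we then put $F_v=\ini_v\Delta$. In characteristic $2$ this form is a square. If $v$ is \emph{inseparable}, the graded ring has characteristic $2$ and $\ini_vh=W^2+F_v$. Here $F_v$ is not a square, and it is defined modulo squares.

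For the order at a point $\eta\in Z$ we write $\lambda_\eta$ and $F_\eta$. We identify a curve with its generic point. The number $\lambda_\eta$ is the multiplicity of \cite{Liu}, \S2. The scheme $Y$ is singular above $\eta$ if and only if $\lambda_\eta\ge2$ (\cite{Liu}, Proposition 2.9), and we then call $\eta$ \emph{singular}. These notions are unchanged by completion and strict henselization, because the residue extensions involved are separable by excellence.

Let $(x,y,z)$ be coordinates, that is, a regular system of parameters of $\hat R$. We use the same letters for their initial forms. Take the convex hull of the Newton polyhedra of $f_1^2$ and $f_2$. A vertex at which the initial polynomial is a square can be removed by translating $W$. Removing such vertices by increasing degree, we obtain in the limit a $W$ which is optimal for all monomial valuations (cf.\ \cite{Hi}). The resulting polyhedron $N\subset\R^3_{\ge0}$ has integral vertices, and its support function is $v\mapsto\lambda_v$. We write its points as $(i,j,k)$ or as monomials.

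Each compact face $\sigma$ of $N$ is thus separable or inseparable, and has a form $F_\sigma\in\kappa[x,y,z]$. The face of lowest degree is the \emph{initial face}. We shall use the following facts without comment.
\begin{itemize}
\item $N$ contains the Newton polyhedron of $\Delta$, and is equal to it if $p\ne2$.
\item The faces of an inseparable face $\sigma$ are inseparable, and their forms are the restrictions of $F_\sigma$. If $\kappa$ is perfect, $\sigma$ is the convex hull of the non-square monomials of $F_\sigma$.
\item If a change of coordinates preserves a monomial valuation, possibly a lexicographic one, the new face is found by substituting in the initial polynomial.
\end{itemize}

\subsection{The boundary}\label{boundary}

Until the end of \S\ref{s6} we only consider singular points lying over one closed point of codimension $3$ of the original scheme, and we assume that they form an open subset of the singular locus. The singular curves are then projective curves over a perfect field of characteristic $p$.

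A \emph{boundary} is a strict normal crossings divisor whose components are exceptional divisors with $\lambda=1$. Coordinates are \emph{adapted} if the boundary is defined by a product $M$ of some of them, the \emph{boundary variables}. Then $M$ divides every monomial of $N$. Exponents and degrees are called \emph{reduced} after division by $M$. At a point $\eta$ write
\[F_\eta=MG,\qquad \eps_\eta=\deg G .\]
If $p=2$, a monomial is called \emph{odd} if some non-boundary variable has an odd exponent in it.

\begin{definition}
We define $\omega=\omega_\eta$ and the \emph{test forms} at $\eta$ as follows.
\begin{enumerate}[\rm (1)]
\item If $p\neq2$, the test form is $G$. We put $\omega=0$ if $G$ is linear and involves a non-boundary variable, and $\omega=\eps$ otherwise.
\item If $p=2$ and $\eta$ is separable, the test form is $G$ and $\omega=\eps-1$.
\item If $\eta$ is inseparable and $F$ has an odd monomial, then $\omega=\eps-1$. The test forms are the $\partial_uF/M$ for the non-boundary variables $u$.
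\item Otherwise $\omega=\eps$. The test forms are the $DF/M$, where $D$ is $u\partial_u$ for a boundary variable $u$, or a derivation of $\kappa$.
\end{enumerate}
\end{definition}

There is always a non-zero test form. Case (3) says that some direction tangent to all the boundary components gives a non-zero derivative of $F$. So $\omega$ does not depend on the coordinates. A point with $\omega\ge1$ is singular.

\section{Normalized blowing-up}\label{s3}

\subsection{Equations}

\begin{proposition}\label{blow}
Let $C\subset Z$ be a regular integral closed subscheme with $\lambda_C\ge2$. Let $Z'\to Z$ be its blowing-up, with exceptional divisor $E$, and put $r=[\lambda_C/2]$. Then the normalization $Y'$ of $Z'$ in $K(Y)$ is given by \eqref{equation}, and $\lambda_E=\lambda_C-2r$. The morphism $Y'\to Y$ has the properties {\rm(2)} and {\rm(3)} of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
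Let $I$ be the ideal of $C$. Its graded ring is normal, so locally on $Z$ we can make $W$ optimal for $\ord_C$ by successive translations. Then $f_1\in I^r$ and $f_2\in I^{2r}$. The generator $W/s^r$ is optimal along $E$, with multiplicity $\lambda_C-2r\le1$. Thus \eqref{equation} is regular in codimension $1$, hence normal.

The reduced pre-image of $C$ is $V(I,W)\simeq C$. As $W$ is integral over $I$, blowing it up gives the double cover of $Z'$ generated by $W/s$. For $1\le j<r$, blowing up $V(s,W/s^j)\simeq E$ replaces $W/s^j$ with $W/s^{j+1}$. All these centers are regular and of multiplicity $2$. They are invariant because they are reduced pre-images.
\end{proof}

Our centers will have normal crossings with the boundary. The new boundary is the strict transform of the old one, together with $E$ if $\lambda_C$ is odd. Primes refer to a closed point $q'\in Z'$ above $q\in C$, but we keep the letters $x,y,z$ for the coordinates.

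In local computations we may assume $\kappa$ algebraically closed. After a linear change of coordinates which keeps the boundary components passing through $q'$, this point is the origin of a chart. For the $x$-chart, $N'$ is the sum of $\R^3_{\ge0}$ and of the image of $N$ under
\begin{equation}\label{maps}
(i,j,k)\mapsto(i+j+k-2r,\,j,\,k)\quad\text{or}\quad(i+k-2r,\,j,\,k),
\end{equation}
according as the center is $q$ or the curve $(x,z)$. The \emph{transform} of $F=F_q$ is $F/x^{2r}$, written in the new coordinates. In the inseparable case we delete its square monomials. Its monomials belong to $N'$.

\subsection{Permissible centers}

If $C=(x,z)$ in adapted coordinates at a closed point $q$, then $\eps_q\ge\eps_C$.

\begin{definition}
A singular curve $C$ is \emph{permissible} at $q$ if $C=(x,z)$ in adapted coordinates and one of the following holds.
\begin{itemize}
\item \emph{First kind:} $\eps_q=\eps_C$. Then $G\in\kappa[x,z]$.
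\item \emph{Second kind:} $\eps_q=\eps_C+1$, the point $q$ is inseparable, $y$ is not a boundary variable, and $G=yK(x,z)+K_1(x,z)$, where $K\ne0$ has no odd monomial. Then $K$ is a test form and $\omega_q=\eps_C$.
\end{itemize}
\end{definition}

\begin{lemma}\label{curves}
Let $C$ be a singular curve.
\begin{enumerate}[\rm (1)]
\item At all but finitely many closed points $q\in C$, it is permissible and $\omega_q=\omega_C$.
\item It becomes permissible everywhere after blowing-up finitely many times points where it is not.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $C$ is separable, or if some exponent in $F_C$ is odd, then $F_q$ is the specialization of $F_C$ for general $q$. Otherwise all the exponents are even and some coefficient $c$ is not a square, so $dc\ne0$. At a general point $c$ is the sum of a square and a uniformizer. Translating $W$ then shows that $C$ is of the second kind.

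(2) First make $C$ regular and with normal crossings with the boundary. Blowing up $n$ more points along $C=(x,z)$ replaces $j$ with $j+n(i+k)$, up to a constant. For large $n$ the minimum of $j$, which is the exponent of $y$ in $M$, is reached where $i+k=\lambda_C$. So $C$ is of the first kind.
\end{proof}

A form in the variables of the center is a \emph{cone with vertex $q'$} if its multiplicity at $q'$ is equal to its degree.

\begin{lemma}\label{mono}
Blow up $q$ or a curve permissible at $q$. Then $\omega'\le\omega$. If $\omega'=\omega\ge1$, every test form in the variables of the center is a cone with vertex $q'$. If $q$ is inseparable, the transform of $F$ has a monomial of reduced degree $\le\omega$, or an odd monomial of reduced degree $\omega+1$.
\end{lemma}

\begin{proof}
Let $P$ be a non-zero test form in the variables of the center, and let $\nu$ be its multiplicity at $q'$. Such a form exists.

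If $q$ is separable, then $\ord(\Delta'/M')\le\nu$. So $\eps'\le\nu$, with equality only if $q'$ is separable. Moreover, a linear form which vanishes at $q'$ and becomes a combination of boundary variables was already such a combination at $q$. This settles the separable case.

Otherwise $P=DF/M$. After multiplication by $x$ if necessary, $D$ becomes a polynomial combination of the $u\partial_u$ for the new boundary variables and of the $\partial_u$ for the others. It sends the transform of $F$ to $M'$ times an element of order $\nu$. So the transform has a monomial of reduced degree $\le\nu$, or an odd one of reduced degree $\nu+1$. In both cases $\omega'\le\nu\le\omega$.
\end{proof}

\subsection{The curves in the exceptional locus}

Fix $m\ge1$ and suppose $\omega\le m$ everywhere. A \emph{top point} is a closed point with $\omega=m$. It has $\eps=m$ or $\eps=m+1$. An \emph{$m$-curve} is a singular curve with $\eps_C\ge m$. A curve which is permissible at a top point is an $m$-curve. Consider the following condition on a set of $m$-curves, taken over the algebraic closure of the residue field.
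\begin{itemize}
\item[$(*)$] The curves are regular and pairwise non-tangent at the top points, and the incidence graph between the curves and the top points has no cycle.
\end{itemize}

\begin{lemma}\label{forest}
Blow up a closed point, or an $m$-curve which is permissible everywhere.
\begin{enumerate}[\rm (1)]
\item If the $m$-curves satisfy $(*)$, they still do after the blowing-up. At a top point of $E$, each of them is then contained in $E$ or transversal to $E$.
\item Condition $(*)$ is also preserved for the set of $m$-curves which dominate no member of a given finite set of curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the generic point of the center. An $m$-curve of $E$ above $\eta$ is defined by an irreducible form $\ell$. Along it, $F_\eta$ is divisible by $M\ell^m$ modulo squares. If $\eta$ is separable or $\lambda_\eta$ is odd, no squares intervene and $\ell^m$ divides $G_\eta$, whose degree is $\le m+1$. Otherwise the test forms have degree $\le m$ and are divisible by $\ell^{m-1}$. They are divisible by $\ell^m$ if $m$ is even. This also holds if $m=1$, because the curve is singular.

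Hence there is at most one $\ell$, and it is linear, unless $p=2$, $m=1$ and $\ell$ divides a quadratic form $G_\eta$. In that case, if the center is a point, we get components of a conic. If the center is a separable curve, $G_\eta$ is a square or a product of two boundary variables. If it is an inseparable curve, it lies on a single boundary component $z=0$. At its top points $G=zu+\theta u^2+\theta'z^2$, with test form $z$. A top point of $E$ then lies on $z=0$, and if $G_\eta=0$ passes through it, it is regular there and transversal to the fiber.

So when the center is a curve, each fiber has at most one top point, by Lemma~\ref{mono}. The $m$-curves of $E$ through this point are at most one curve transversal to the fiber, and possibly the fiber itself. Apart from the fibers, which are leaves, the new graph embeds in the old one. When the center is a point, its vertex is replaced by a forest, among whose vertices the old edges are distributed. No cycle appears in either case.

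The assertions on tangency hold because a regular curve which is not tangent to the center becomes transversal to $E$.
\end{proof}

\section{Variations of the multiplicities along an infinite sequence}\label{s4}

Suppose that $\omega\le m$ and that the $m$-curves satisfy $(*)$. A \emph{persistent sequence} is an infinite sequence of top points $q_0\leftarrow q_1\leftarrow\cdots$ in which each \emph{step} blows up a curve permissible at $q_n$ if there is one, and $q_n$ otherwise.

\begin{theorem}\label{finite}
There is no persistent sequence.
\end{theorem}

Until the end of \S\ref{s6} we fix a persistent sequence and look for a contradiction. We work in the completed strict henselizations. A curve which is permissible there is a geometric component of an $m$-curve. It comes from a permissible curve of $Z$ if none of its other conjugates passes through the point. We apply the rule only to such curves: an intersection of two exceptional divisors, the only permissible curve in an exceptional divisor, or a curve followed by the sequence.

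We write $a$ and $b$ for the exponents of $x$ and $y$ in $M$. The \emph{trace} on $x=0$ is the face $i=a$ of $N$, with its initial polynomial. The \emph{trace form} is the form of its face of lowest degree. If $a=1$, the trace is described by the series $g=f_2/M \bmod x$, the \emph{reduced trace}. If $q'$ lies on the strict transform of $x=0$, the new reduced trace is the total transform of $g$ divided by the $\eps_C$-th power of the exceptional equation, where $C$ is the center.

We say that $x$ satisfies (T) if $x=0$ is an exceptional divisor and every $m$-curve through $q$ is contained in it or transversal to it. By Lemma~\ref{forest} this holds for the last exceptional divisor. Suppose that we blow up a point or a transversal curve and stay on $x=0$. The proof of that lemma shows that (T) is preserved, unless a conic tangent to $x=0$ appears. This requires $m=1$ and a reduced trace form which is a square, a case in which we shall not use (T). If $x$ satisfies (T) and $q'$ is the origin of the $y$-chart of the blowing-up of $q$, all the $m$-curves through $q'$ lie in $xy=0$. This remains true as long as we stay on $y=0$.

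\subsection{Jumps}

\begin{lemma}\label{arc}
It is impossible that, from some point on, $\eps$ is constant, infinitely many centers are points, and a single element $x$ defines every new exceptional divisor.
\end{lemma}

\begin{proof}
The union of the local rings would have its maximal ideal generated by $x$, so its $x$-adic completion is a discrete valuation ring. The sequence therefore follows a regular formal curve $\Gamma=(y,z)$ transversal to $x=0$. Eventually every boundary component through $q_n$ other than $x=0$ contains $\Gamma$.

Suppose $\eps_\Gamma<\eps$, and consider the least reduced exponent of $x$ on the face $j+k=\lambda_\Gamma$. By \eqref{maps} it decreases at each blowing-up of a point, and it does not increase at the other steps. This is absurd. Hence $\eps_\Gamma=\eps$. As $\omega\ge1$, the curve $\Gamma$ is singular. It is then permissible at $q_n$ for all large $n$, so no point is blown up, a contradiction.
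\end{proof}

\begin{lemma}\label{odd}
Let $p=2$ and let $m$ be odd. If an inseparable point $q$ is blown up, then $q'$ lies on the strict transform of a boundary component.
\end{lemma}

\begin{proof}
Suppose not. Then $M'$ divides the exceptional equation $x$. By Lemma~\ref{mono}, the reduced trace form at $q'$ is $yzA^2+B^2$, of degree $m+1$, with $A\ne0$. We have $\eps'=m+1$, since otherwise $F'$ would have an odd monomial or be a square.

Consider the next step. The shape of the trace form excludes curves contained in $x=0$ and curves of the second kind. At a point of $x=0$, the transform of the trace form has a monomial $z^\nu$ with $\nu\le m$ odd, so $\omega<m$ there. Hence $q'$ is blown up and the next point is off $x=0$. The point $q'$ is inseparable, since otherwise $x$ would divide its test form. So the situation repeats forever, against Lemma~\ref{arc}.
\end{proof}

\begin{definition}
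A step is a \emph{jump} if $p=2$, $\eps=m$, $\lambda_q$ is even, and $q'$ is off at least two of the boundary components through $q$. A form is \emph{pure} if it is $M\ell^{\eps}$ with $\ell$ linear, modulo squares in the inseparable case.
\end{definition}

\begin{lemma}\label{cone}
\begin{enumerate}[\rm (1)]
\item Consider a step which is neither a jump nor of the second kind, and suppose $\eps'\ge\eps$. Then $\eps'=\eps$, and $G$ can be chosen to be a cone with vertex $q'$. Moreover $M'G$ is the form of a face contained in the initial face of $N'$, and it is pure if and only if $F$ is. If the center is a point, the new trace is $M'G$ times a unit.
\item A jump leaves exactly two boundary components, say $x=0$ and $y=0$. After scaling, $F=xyH(x+y,z)^2$, and its transform is $yH(y,z)^2$. We have $M'=1$ if $m$ is even, $M'=z$ if $m$ is odd, and $\eps'=m+1$. If the center is a curve, then $m$ is even and $H^2=(x+y)^m$.
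\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose first that $q$ is inseparable, that $\lambda$ is even and that two components are left. Then $\eps=m+1$, so $G$ involves a non-boundary variable. Hence the center is a point, $\deg M=2$ and $m$ is odd, against Lemma~\ref{odd}.

So either no square is deleted from the transform, or $q'$ is the origin of a chart in adapted coordinates. In both cases the transform is $M'$ times a unit times the dehomogenization of a representative $G$. The latter has degree $\le\eps$ and order $\ge\eps'$, and (1) follows.

(2) If three components were left, $m$ would be odd, against Lemma~\ref{odd}. If $M=xy$, then $F=xyH^2$ because $F$ has even degree and no odd monomial. If $M=xyz$, write $F=xyH^2+xzH_1^2+yzH_2^2$. The parts of the test forms which are even in $z$ are $xzH_1^2/M$ and $yzH_2^2/M$. They are forms in $x+y$ and $z$, and are divisible by $y$ and $x$ respectively. So they vanish.

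Now $G=x\partial_xF/M$ is a test form, hence a cone, and the transform is $(1+y)H^2\equiv yH^2$. Finally $\eps'=m$ is impossible, since $F'$ would then be a square.
\end{proof}

\begin{example}
For $W^2=xy(z^2+x^5+y^5)$ in characteristic $2$ and $M=xy$, we have $\eps=\omega=2$. At the point $(1:1:0)$ of the blowing-up, $F'=yz^2$. So $\eps'=3$ and $\omega'=2$.
\end{example}

\subsection{Frames}\label{frames}

A \emph{frame} is a system of adapted coordinates, with $x$ satisfying (T), such that $N$ contains the point $L=(a,b,\mu)$ corresponding to $Mz^\eps$. Since $\omega\ge1$, we have $\mu\ge2$. We call $z$ \emph{fixed} if it is a boundary variable, and \emph{free} otherwise. The projection
\[(i,j,k)\mapsto(s,t)=\Bigl(\frac{i-a}{\mu-k},\frac{j-b}{\mu-k}\Bigr)\]
maps $N\cap\{k<\mu\}$ onto a polygon $\Pi\subset\R_{\ge0}^2$, which is non-empty because $Y$ is normal. Let $(\alpha,\beta)$ be its lexicographically smallest point. The edge of $N$ above this point is the \emph{first edge}. Let $\delta\ge1$ be the minimum of $s+t$. The \emph{width} $w$ is the length of the interval described by $t$ on the face $s+t=\delta$. These numbers lie in $\frac1{\mu!}\Z$, and $w\le\beta$.

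A vertex $(s,t)$ is \emph{solvable} if $z$ is free and a change $z\mapsto z+\theta x^sy^t$ removes it. We always \emph{prepare} a frame by removing the solvable vertices by increasing degree. If $\tilde z$ is obtained from the prepared $z$ by adding a series in $x,y$, the polygon of $\tilde z$ contains $\Pi$ and the monomials of the series. Indeed a non-solvable vertex cannot be cancelled, and an extreme monomial outside $\Pi$ creates a vertex. Adding a multiple of $x$ to $y$ does not change the first edge.

\begin{lemma}\label{steps}
Consider a step from a frame which is neither a jump nor of the second kind, and with $\eps'=\eps$. If $z$ is fixed, suppose that the center and $q'$ lie on $z=0$. If $b=0$ or $p\ne2$, allow adding a multiple of $x$ to $y$. Then the step is one of the following.
\begin{itemize}
\item[\rm(C$_x$)] The center is $(x,z)$, and $(\alpha',\beta')=(\alpha-1,\beta)$.
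\item[\rm(C$_y$)] The center is $(u,z)$ with $u\equiv y \bmod x$, and $(\alpha',\beta')=(\alpha,\beta-1)$.
\item[\rm(Y)] The center is $q$, the point $q'$ is the origin of the $y$-chart, $\alpha'=\alpha$ and $\beta'=\alpha+\beta-1<\beta$.
\item[\rm(X)] The center is $q$, the point $q'$ is the origin of the $x$-chart, $\alpha'=\delta-1\le\alpha+\beta-1$ and $\beta'\le\beta$.
\item[\rm(R)] The center is $q$, $p=2$, $b=1$, and $q'$ is off $xy=0$.
\end{itemize}
In the last three cases $\alpha<1$. In the first four cases we get a frame at $q'$, provided in {\rm(C$_y$)} that $u=y$ or that $\mu$ is even.
\end{lemma}

\begin{proof}
The point $L$ excludes the origin of the $z$-chart. By (T), a curve center is $(x,\tilde z)$ or $(u,\tilde z)$, with $\tilde z$ as above. In every case we choose $\tilde z$ such that $q'$ lies on its strict transform. As $\eps'=\eps$, the polygon of $\tilde z$ avoids $(1,0)$ in the cases (C$_x$) and (X), and avoids $(0,1)$ in the cases (C$_y$) and (Y). For a curve $(x,\tilde z)$ or $(y,\tilde z)$ it lies in $s\ge1$ or $t\ge1$. Hence the prepared $z$ can replace $\tilde z$. If $u\neq y$, we prepare the first edge by adding multiples of $u$ to $\tilde z$.

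By \eqref{maps}, the polygon is translated in the cases (C$_x$) and (C$_y$) with $u=y$. It is transformed by $(s,t)\mapsto(s,s+t-1)$ in (Y), and by $(s,t)\mapsto(s+t-1,t)$ in (X). For the first edge, $u$ behaves like $y$. If $p\ne2$ the polygon only depends on $\Delta/M$, so $y$ may be translated even if $b=1$. Finally, if $\alpha\ge1$ then $(x,z)$ is permissible.
\end{proof}

Let $\pi$ be the sum of the horizontal and vertical extents of the compact boundary of $\Pi$. Then $w\le\pi/2$. After a step (Y), $\pi'$ is at most the old vertical extent. After a step (X) without translation, it is at most the old horizontal extent. Therefore, if $\beta_0$ is the value of $\beta$ before a step (Y), we have
\begin{equation}\label{half}
w\le\beta_0/2\quad\text{as long as we stay on the divisor $y=0$ created by this step.}
\end{equation}

\begin{lemma}\label{rupture}
Let $p=2$ and $\delta>1$. Suppose that the weights $(1,1,\delta)$ cut out a face $\sigma$ of $N$ whose only point with $k\ge\mu$ is $L=(a,1,\mu)$. Suppose that $\sigma\ne\{L\}$ and, if $z$ is free, that this remains so after adding to $z$ any form of degree $\delta$ in $x,y$. Let $w$ be the width of the projection of $\sigma$ from $L$.

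Blow up $q$, and let $q'$ be a point with $z=0$ and $xy\ne0$. Put $b'=1$ if $\mu$ is even and $a=1$, and $b'=0$ otherwise. Then $(a',b',\mu)$ is a vertex of $N'$. After a translation of $z$, the first edge from this vertex is non-solvable and projects to a point $(\delta-1,\beta')$ with the following properties.
\begin{enumerate}[\rm (1)]
\item If $b'=0$, then $\beta'\le w$, or $\beta'\le(j+1)/n$ for integers $n\ge1$ and $0\le j\le nw$. Here $j$ is even, and $n$ is even if $\mu$ is.
\item If $b'=1$, then $\beta'\le w$. If moreover $w<1$, then $\beta'<1-1/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $T=y/x$. We may assume that $T=1$ at $q'$, and orders will be taken at $T=1$. The transform of $x^{a+1}Tz^\mu$ gives the new vertex. Let $[t_0,t_0+w]$ be the interval described by $t$. Let $S_n$ be the span of the monomials $x^{n\delta}T^j$ with $j\in n[t_0,t_0+w]$, and $S_n=0$ if $n\delta\notin\Z$. These spaces form a graded ring, stable under $x\partial_x$ and $T\partial_T$. A non-zero element of $S_n$ has order $\le nw$. The coefficient of $z^{\mu-n}$ in $F_\sigma/x^{a+1}T$ lies in $S_n$.

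Let $\gamma>0$. Suppose that, after a translation $z\mapsto z+x^\delta\varphi(T)$, the face of $N'$ coming from $\sigma$ satisfies
\begin{equation}\label{slope}
j\ge\gamma(\mu-k)+b'.
\end{equation}
It is enough to bound $\gamma$. If $b'=1$ and $\beta'\ge1-1/\mu$, the face satisfies $j\ge\mu-k$. We treat this condition at the same time, with $\gamma=1$, and show that it forces $w\ge1$.

(a) Suppose that $\sigma$ is separable, or that $\mu$ is even and $F_\sigma$ contains odd powers of $z$. The coefficient of the highest power of $z$ in $F_\sigma$, respectively of the highest odd power, is not affected by translations. It gives a point with $j\le w(\mu-k)$. So $\gamma\le w$.

(b) Otherwise, suppose that $z$ is free. Put $H=DF_\sigma/x^{a+1}T$. Here $D=\partial_z$ if $\mu$ is odd, and for $\mu$ even $D$ is $x\partial_x$ or $T\partial_T$ according as $a=0$ or $a=1$. Then $H$ is monic in $z$ with coefficients in the $S_n$, and its formation commutes with translations. After the translation by $\varphi$, all its roots have order $\ge\gamma$. For the condition $j\ge\mu-k$, this is because derivations preserve the even powers of an ideal $(T-1)$.

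If the roots $z_i$ of $H$ are not all equal, the polynomial $\prod_{i\ne i'}(U-z_i+z_{i'})$ has a non-zero coefficient in some $S_n$ with $n\ge1$. Its order is $\ge n\gamma$, so $\gamma\le w$.

Otherwise $H$ is a power of $z^n+g$, with $g\in S_n$ and $n$ a power of $2$, taken minimal. If $n>1$, then $g$ is not a square, and it has order $\ge n\gamma$ modulo squares. If $x\partial_xg\neq0$ we get $\gamma\le w$. This is the case when $b'=1$, because $H$ is then even in $T$. If $x\partial_xg=0$, then $\partial_Tg$ is a non-zero square. Its order $j\le nw$ is even, and $n\gamma\le j+1$.

If $n=1$, we replace $z$ with $z+g$. Then $\varphi$ has order $\ge\gamma$, and we may take $\varphi=0$.

(c) We are left with the case $\varphi=0$, which includes that of a fixed $z$. Some term $g z^{\mu-n}$ of $F_\sigma$, with $n\ge1$, is not a square. As in (b), the order of $g$ modulo squares is $\le nw$, or is $j+1$ with $j\le nw$ even. Comparing with \eqref{slope} gives (1) and $\beta'\le w$ in (2). If $n$ is even and this order is $\ge n$, we get $w\ge1$.
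\end{proof}

\subsection{Sequences without jumps}

\begin{proposition}\label{jumps}
A persistent sequence has infinitely many jumps. In particular $p=2$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{cone} we may assume that there is no jump and that $\eps$ is constant. A separable point is followed by a separable one, so we may also assume that all the points are separable or that none is. Let $\bar F$ be the trace form on the last exceptional divisor $x=0$. Its reduced degree is $\eps$.

Let us first look at steps of the second kind, for which $\eps=m+1$. If the reduced trace on a boundary component has order $m+1$, it keeps this order. This applies to all new components. So we may assume that, on each component, the order is always $m+1$ or always larger. A step of the second kind lowers this order by $m$, so it only stays on components of the latter type. After such a step the new reduced trace is divisible by $y$ and contains $yz^m$. It could only be pure by being $z(z+\theta y)^{m+1}$ modulo squares, with $z$ a boundary variable and $\theta\ne0$, and we have just excluded this. So the new $\bar F$ is not pure.

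Suppose that some $\bar F$ is not pure. By Lemma~\ref{cone}, the next center is not a curve of the first kind. If it is a point, then $q'$ is off $x=0$ and the new $\bar F$ is not pure. If it is a curve of the second kind contained in $x=0$, then $q'$ is off $x=0$, where the reduced order would be $1$. If it is a transversal curve of the second kind, we keep the divisor $x=0$. Its trace form is still not pure, by the argument above. The transversal centers dominate finitely many curves, so they are finite in number by Lipman's theorem \cite{Lip}. For the same reason, infinitely many centers are points. This contradicts Lemma~\ref{arc}.

So there is no step of the second kind, and $F=M\ell^\eps$ at every point. If $\ell$ is not a combination of boundary variables, neither is $\ell'$. Suppose that $\ell$ always is one and that it involves two of them. Then the sequence follows the intersection of these two components, against Lemma~\ref{arc}. So we may assume that $\ell$ is never a combination of boundary variables, or that it is always the same boundary variable $z$.

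In both cases no new tangency appears between an $m$-curve and a boundary component other than $z=0$, and the old ones disappear after finitely many blowing-ups of points. After one more, at most one $m$-curve through the point is not in $E$, and it lies on any old boundary component other than $z=0$. So there is a frame with all $m$-curves in $xy=0$. This property persists. Lemma~\ref{steps} then applies to all later steps, with $u=y$, and Lemma~\ref{rupture}(1) applies to the steps (R), where $\delta>1$ by purity.

If there are finitely many steps (R), then $\beta$ is eventually constant. Only (X) and (C$_x$) occur from then on, against Lemma~\ref{arc}. So there are infinitely many. Between two of them there is a step (Y). Let $\beta_0$ and $\beta_1$ be the values of $\beta$ after the first and after the second. By \eqref{half} and Lemma~\ref{rupture}(1), we have $\beta_1<\beta_0$ if $\beta_0>1$, and $\beta_1\le1$ otherwise. So eventually $\beta\le1$. From then on $\alpha$ never increases. It decreases at each step (R), because $\beta<1$ after (Y). This is absurd.
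\end{proof}

\section{Transverse jumps}\label{s5}

From now on $p=2$. In this section $\mu=2\lceil m/2\rceil$ and $e=\mu-m$. Adapted coordinates are called \emph{simple} if $x$ satisfies (T), $y$ is not a boundary variable, and $z$ is one exactly when $e=1$.

\begin{definition}
A point is \emph{transverse} if, in simple coordinates, its trace form is $x^a\Phi(y,z)$, where $\Phi$ has degree $\mu+1$, is not a power of a linear form, and satisfies $\partial_y\Phi\ne0$ if $e=1$. It is \emph{linear} if the coordinates can be chosen with $\Phi=yz^\mu$. It is \emph{homogeneous} if they can be chosen so that the trace is $x^a\Phi$ times a unit.
\end{definition}

Such a trace form is inseparable, because it is not a square.

\begin{proposition}\label{notransverse}
A persistent sequence has no transverse point.
\end{proposition}

\subsection{Even frames}

An \emph{even frame} is a frame with $\eps=m$ and $L=(a,b,\mu)$ for the above $\mu$. It is \emph{small} if $b=0$ and one of the following holds:
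\begin{itemize}
\item $\beta<2$;
\item $\beta=2$, $\alpha\in\Z$, and the first edge is separable or contains an odd power of $z$.
\end{itemize}
A jump is \emph{framed} if it starts from an even frame with $\delta>1$. Its width is that of the frame. A point is \emph{good} if a framed jump of width $<1$ occurs at it or later.

\begin{lemma}\label{ordermu}
Suppose that, in simple coordinates, the trace has reduced order $m$. Then $a=1$, and the trace is $x(\ell^\mu+\Phi+\cdots)$, with $\ell$ linear and $\deg\Phi=\mu+1$. If $\ell^\mu\nmid\Phi$, there is a small frame.
\end{lemma}

\begin{proof}
We have $\eps=m$, so the trace form is inseparable and has no odd monomial. This forces $a=1$. If it were not pure, Lemma~\ref{cone}(1) would show that each later point leaves the previous exceptional divisor and is in the same situation. There would be no further jump, against Proposition~\ref{jumps}. If $e=1$ we have $\ell=z$, and if $e=0$ we take $z=\ell$.

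If $z^\mu\nmid\Phi$, then $\alpha=0$ and $1<\beta\le2$. If $\beta=2$, the first edge contains $y^2z^{\mu-1}$. In either case the edge is not solvable and the frame is small.
\end{proof}

\begin{lemma}\label{even}
An even frame persists up to the next jump. Let $w$ be the width at that jump. Then $w\le\max\{\beta,1/2\}$. If $b=0$, then $w\le\max\{\beta,1\}/2$, and if the frame is small, then $w<1$. If the jump is not framed, then $w=1$ and $F$ is not pure there.
\end{lemma}

\begin{proof}
Suppose that $z$ is fixed, so that $m$ is odd. A step which is not a jump and leaves $z=0$ would give the odd monomial $z^m$. For a curve center, $G$ is the $m$-th power of a combination of boundary variables involving $z$, so the center lies on $z=0$. Thus Lemma~\ref{steps} applies. A jump leaves $x=0$ and $y=0$, because $\mu$ is even.

A step (R) which is not a jump has $\delta>1$ by Lemmas~\ref{cone}(1) and~\ref{ordermu}. By Lemma~\ref{rupture}(1) it gives an even frame with $b'=0$ and $\beta'\le w+1/2$. As $\mu$ is even, only (Y) can change $b=0$ into $b=1$. The two bounds now follow from $w\le\beta$ and \eqref{half}.

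Suppose that the frame is small and that $w=1$. Then $\beta=2$, and the first edge is unchanged, until a step (Y). At that step $\alpha=0$. The jump must come immediately afterwards, since one more blowing-up of a point would make $\pi<2$. But the first edge then lies in the initial face, and $F=xyH^2$ is inseparable and even in $z$. This is a contradiction.

Finally, if $\delta=1$ at the jump, then $H(x+y,z)$ is not a power of a linear form, because the frame is prepared. So $\Pi$ contains $(1,0)$ and $(0,1)$.
\end{proof}

\subsection{The steps from a transverse point}

\begin{lemma}\label{nonlinear}
A non-linear transverse point with $\eps=m+1$ is followed by a point with a small frame, or by a non-linear homogeneous transverse point.
\end{lemma}

\begin{proof}
A permissible curve contained in $x=0$ would make the point linear. Suppose that $q'$ lies on $x=0$, and let $\nu$ be the multiplicity of $\Phi$ at $q'$. The transform of $x^a\Phi$ and the equality $\omega'=m$ give $\nu\ge\mu$. If $e=1$ and $q'$ is off $z=0$, this means $\Phi=z\ell^\mu$, against $\partial_y\Phi\ne0$. In the other cases the point is linear.

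So $q$ is blown up and $q'$ is off $x=0$. The point $q$ is inseparable, since otherwise $x$ would divide its test form. The new trace is a polynomial of degree $\mu+1$ in $y,z$ with top form $\Phi$. Either it is equal to $\Phi$, or Lemma~\ref{ordermu} applies.
\end{proof}

\begin{lemma}\label{switch}
A transverse point with $\eps=m$ has $a=1$ and $m\ge2$, and is not homogeneous.
\end{lemma}

\begin{proof}
If $a=0$, then $F$ would be a square. Let $g$ be the reduced trace on $x=0$. As long as $\ord g>m$ and $\eps=m$, all test forms are divisible by $x$. So the center and the next point lie on $x=0$.

Let $m=1$. Then $G=x$ and $g=0$ is a node. After one step, which is not a jump, either $\ord g=1$, or $g=0$ is a node having the new exceptional curve as a branch. That branch is permissible, so after one more step $\ord g=1$. Now $G$ involves two variables. By Lemma~\ref{cone} this remains true and prevents any jump, against Proposition~\ref{jumps}.

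Let $m\ge2$ and suppose that the point is homogeneous. Blowing up a curve would give $\ord g=1<m$. After blowing up the point we have $g=yz^\nu$ up to a unit, where $\nu\le m$ and $y=0$ is the last exceptional divisor. If $\nu=m$, the next step gives $yz^m$ again, or $yz$, or order $1$, and it is not a jump. So, exchanging $y$ and $z$ if necessary, we reach a point where $g=yz^{m-1}$ and $y\nmid G$.

There $y$ is a boundary variable, since $\omega=m$. A jump is impossible: neither $x$ nor $y$ divides $G$, so we would have $F=xyH^2$, whereas $g$ is odd in $y$. By Lemma~\ref{cone}(1), $G=(y+\theta x)(z+\theta'x)^{m-1}$ with $\theta\ne0$. At the vertex of this cone the first factor becomes a non-boundary variable. So $\omega'<m$, a contradiction.
\end{proof}

\begin{corollary}\label{nonpure}
A non-linear homogeneous transverse point is good. So is a point where $\eps=m$ and $F$ is not pure.
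\end{corollary}

\begin{proof}
As a jump must occur, Lemmas~\ref{nonlinear} and~\ref{switch} lead from the first kind of point to a small frame. We conclude by Lemma~\ref{even}. In the second case $F$ stays non-pure up to the next jump. By Lemma~\ref{cone}(2), this jump gives a non-linear homogeneous transverse point.
\end{proof}

\begin{lemma}\label{switch2}
A transverse point with $\eps=m$ is followed by a framed jump of width $\le1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{nonpure} we may assume that $F$ is pure up to the next jump. At the start $G=x^m$, with $m\ge2$. As long as the reduced trace $g$ on $x=0$ has order $m+1$, no curve is blown up.

\emph{Suppose that $m$ is odd.} Use $(z,y,x)$ as an even frame. It has $b=0$, and (T) is not needed because the centers are points. A monomial of $\Phi$ involving $y$ gives a point of $\Pi$ with $s\le1$ and $s+t\le1+1/m$. Steps (Y) keep such a point. The denominators $\mu-k$ are $\le m$, and $\delta>1$ by purity, so $\delta=1+1/m\le4/3$.

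Consider the first step which is not (Y). If it is (X) and $b=0$, then $\beta'\le\delta<2$. If it is (R) and not a jump, then $\beta'\le\delta+1/2<2$. In both cases the new frame is small. It cannot be (X) with $b=1$, because after (Y) our point has $t\le1/m$, and this would give $\delta'\le2/m<1$. Finally suppose that it is a jump. The vertices satisfy $t\ge s-1$ after (Y). So $t\ge1/m$ on the face $s+t=\delta$, and $w\le1$.

\emph{Suppose that $m$ is even.} After a step from a point with $G=x^m$, let $y=0$ be the new divisor. Then $G=(x+\theta y)^m$, the reduced trace on $y=0$ is $x^m$ up to a unit, and $g\equiv yz^\nu\cdot(\text{unit}) \bmod y^2$ with $\nu\le m$. Purity forces $\nu=m$. This repeats while $\theta=0$. As a jump must occur, we reach $\theta\ne0$. If $y$ is not a boundary variable there, Lemma~\ref{ordermu} gives a small frame.

Otherwise $F=xy(x+y)^m$. The reduced monomial $yz^m$ and purity exclude the curve $(x,y)$ and the origin of the $z$-chart. So the next step is a jump with a point as center, and the new trace is $y^{m+1}$. For the weights $(1,1,\rho)$ with $\rho$ small, the form before the jump is $xy^2z^m$. After the change $y\mapsto x+y$ it yields the vertex $x^3z^m$, hence the vertex $xz^m$ after the jump.

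The following point is off $x=0$: the trace only allows $y=0$ there, where $xz^m$ gives reduced order $1$. So we blow up an inseparable point. The new trace is $x(K+y^{m+1})$, where $K$ has degree $m$ and contains $z^m$. Lemma~\ref{ordermu} again gives a small frame.
\end{proof}

At a linear transverse point, $L=(a,1,\mu)$ is a vertex of $N$. Project from $L$ the lattice points of $N$ with $k<\mu$. This defines $(\alpha,\beta)$ and the first edge, which we make non-solvable as in \S\ref{frames}. Now $t$ can be negative, but $t\ge-1/(\mu-k)$. If $\alpha>0$ the point is homogeneous, and if $\alpha=0$ then $\beta>1$.

\begin{lemma}\label{linear}
At a linear transverse point with $\eps=m+1$, one of the following holds.
\begin{enumerate}[\rm (1)]
\item The center is of the second kind, $a'=a$, and $(\alpha',\beta')$ is $(\alpha-1,\beta)$ or $(\alpha,\beta-1)$. The point $q'$ is linear transverse, with two exceptions, both with $\alpha'=0$. Either $\beta'=1$ and $q'$ is non-linear transverse, or $\beta'=1-1/\mu$ and $q'$ has a small frame.
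\item $q'$ has an even frame with $\alpha'=\alpha$ and $\beta'<\beta$.
\item $q'$ is linear transverse, with $0<\alpha'\le\alpha+\beta-1$ and $\beta'\le\beta$.
\item $q'$ has a small frame, and $\beta\ge1-1/\mu$.
\item $q'$ has an even frame with $b'=0$, $\alpha'\le\alpha+\beta-1$ and $\beta'\le\beta+1$. It is small if $\beta\le1$, and $\beta'\le1$ if $\beta<1-1/\mu$.
\end{enumerate}
If the center is a point, then $\alpha<1$.
\end{lemma}

\begin{proof}
As in Lemma~\ref{nonlinear}, the only possible $q'$ on $x=0$ is given by $z=0$. Unless the center is of the second kind, it has $\eps'=m$. So $q$ is inseparable, since a separable $q$ would have $q'$ on $x=0$ and $\eps'=\eps$.

Suppose that $\alpha\ge1$ and that $q$ is blown up. Then $(x,z)$ is not permissible, so the test form $\partial_yF/M\in\kappa[x,z]$ has an odd monomial. This gives $\omega'<m$ at the origin of the $y$-chart. So the test form is $(z+\theta x)^m$, with $\theta\ne0$ and $m$ odd. Then $q'$ leaves the boundary, against Lemma~\ref{odd}.

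Curves and the $y$-chart move the first edge as in Lemma~\ref{steps}. The $y$-chart and the curves of the first kind, which are transversal, give (2). The curves of the second kind give (1). If $\alpha'=0$ and $\beta'<1$, the trace has order $\mu$ and no term $z^\mu$. Lemma~\ref{ordermu} then applies with $\ell=y$, which gives the second exception.

Now let $q'$ be in the $x$-chart. As $\alpha<1$, we can bring it to the origin without changing the first edge. Then $F=x^a(yz^\mu+xK(y,z))$. If $K=0$ we get (3). Otherwise $a=0$ and $K=\ell^\mu$, by Lemma~\ref{ordermu}. Suppose that $\ell$ is not proportional to $z$. Then $q'$ has a small frame, and $xy^\mu$ lies in the initial face of $N$. So $\alpha=0$ or $(\alpha,\beta)=(1/\mu,1-1/\mu)$. This is (4).

If $K=\theta z^\mu$, replace $y$ with $y+\theta x$, so that $F=yz^\mu$. After finitely many translations of $z$ which keep the first edge, Lemma~\ref{rupture} applies, with $b'=0$ and $\delta\le\alpha+\beta$. The coefficient of $z^{\mu-n}$ in $F_\sigma$ has degree $\le1+n\beta$ in $T$. In case (a) of the proof of that lemma we get $\beta'\le\beta+1/n$. If then $\beta\le1$ and $\beta'=2$, the new first edge contains $z^{\mu-1}$ and $\alpha'\in\Z$. Outside case (a) only even $n$ occur, so $w\le\beta+1/2$. Lemma~\ref{rupture}(1) then gives $\beta'\le\beta+1$, and $\beta'<2$ if $\beta\le1$.

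Finally let $\beta<1-1/\mu$. The coefficient of $z^{\mu-n}$ has degree $\le n$ for $n\ge1$, and degree $<\mu$ for $n=\mu$. This gives $\beta'\le1$ if $\sigma$ is separable or if no translation of $z$ is possible. Otherwise $\delta\in\Z$, and no square intervenes because the exponent of $x$ is odd. Put $x=1$ and $T=1+y$, and suppose $\beta'>1$. For some $\varphi=\varphi_0+\varphi_1y$ we then have $F_\sigma(T,z+\varphi)\equiv z^\mu \bmod (y,z)^{\mu+1}$. Comparing degrees gives
\[F_\sigma=(z+\varphi)^\mu+y(z+\varphi_0)^\mu.\]
The coefficient of $z^0$ has degree $<\mu$, so $\varphi_1=0$. Then $F_\sigma=T(z+\varphi_0)^\mu$, against the choice of $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{notransverse}]
By the preceding lemmas and Proposition~\ref{jumps}, a transverse point is followed by a framed jump. By Lemma~\ref{rupture}(2), a framed jump of width $w$ gives a linear transverse point with $a=0$, $\alpha>0$ and $\beta\le w$. By Lemmas~\ref{linear}, \ref{switch2} and~\ref{even}, a later framed jump has width $\le1$, or $<w$, or $\le(w+1)/2$. The widths lie in $\frac1{\mu!}\Z$, so we reach $w\le1$.

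Suppose $w\le1$, and apply Lemma~\ref{linear} repeatedly. Since $\beta\le1$, the number $\alpha$ does not increase. It can only become $0$ before the first blowing-up of a point. There $a=0$, so $\eps=m+1$, and the point is good. A transverse point with $\alpha>0$ is homogeneous, so it also has $\eps=m+1$. Hence we reach a good point, a small frame, or an even frame with $\beta<1$. In every case there is a framed jump with $w<1$.

After such a jump $\beta<1-1/\mu$. So neither case (4) of Lemma~\ref{linear} nor the exceptions of case (1) occur. Without increasing $\alpha$, we reach an even frame with $\beta<1$, or with $b=0$ and $\beta\le1$. Up to the next jump $\beta\le1$, so $\alpha$ does not increase. That jump is framed and has width $<1$. It has $\beta<1$, so it makes $\alpha$ smaller. Thus $\alpha$ decreases from each jump to the next, which is absurd.
\end{proof}

\section{Tangent jumps}\label{s6}

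Proposition~\ref{notransverse} and Lemma~\ref{cone} have the following consequences.
\begin{itemize}
\item The integer $m$ is even. After each jump $M=1$, and the trace form is $z^{m+1}$ for a suitable $z$.
\item At every point with $\eps=m$ we have $G=\ell^m$, where $\ell$ is a combination of boundary variables. Otherwise the next jump would give a transverse point.
\end{itemize}
The sequence alternates between \emph{high periods}, where $\eps=m+1$, and \emph{low periods}, where $\eps=m$. Each low period ends with a jump. In this section the points of $N$ are written with reduced exponents.

\begin{lemma}\label{high}
There is no step of the second kind after the first jump. During a high period which follows a jump, and at the first point of the next low period, $(0,0,m+1)$ is a vertex of $N$ for some adapted coordinates in which $z$ is not a boundary variable.
\end{lemma}

\begin{proof}
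The vertex is there after the jump. At a step which is not of the second kind it excludes the origin of the $z$-chart, and it is kept at the other points, as the term of highest degree in $z$. Consider a step of the second kind. The old boundary components have reduced traces of order $m+1$, so $q'$ lies on none of them. The new trace is divisible by $y$ and contains $yz^m$. So either $q'$ is transverse, or $\eps'=m$ and $G'$ involves a non-boundary variable. Both are excluded.
\end{proof}

\subsection{A distinguished vertex}

In adapted coordinates, let $V=(i,j,k)$ be the vertex of $N$ which minimizes $(i+k,j,i)$ lexicographically. Put
\[c=i+k,\qquad d=b+j+k .\]
Thus $c$ is the value of $\eps$ at the curve $(x,z)$. The corresponding valuation is unchanged when multiples of $x$ are added to $y$ or $z$.

\begin{lemma}\label{vertex}
Suppose that $c<\eps$ and that $q$ is blown up.
\begin{enumerate}[\rm (1)]
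\item At the origin of the $y$-chart, $V'$ is the image of $V$. We have $c'=c$ and $d'=d-b+b'+c-\eps\le d$.
\item At a point of the $x$-chart with $z=0$, we have $c'\le c+d-b-\eps$ and $d'\le d$. If $d'=d$, then $V'$ is the image of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{maps}. For (2), translate $y$ so that $q'$ is the origin, and do not reduce the exponent of $y$. Then $c'+\eps+b$ is the minimum of $(i+k)+(j+k)$ on $N$, which is $\le c+d$. Since $i+k\ge c$ on $N$, we have $j+k\le c'+\eps+b-c\le d$ wherever this minimum is reached. If $d'=d$, both $V$ and the pre-image of $V'$ minimize $i+k$ and $i+j+2k$. The minimality of $j$ shows that they are equal.
\end{proof}

\begin{lemma}\label{low}
Consider a low period as in Lemma~\ref{high}. It ends with the blowing-up of a point, after which $c\le m$ and $d\le m+1$.

Suppose moreover that, at its first point, $\ell$ is a boundary variable whose reduced trace is $z^{m+1}$ up to a unit. Then after the jump $c\le m-1$, and $V$ has $k\ge1$ if $d=m+1$.
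\end{lemma}

\begin{proof}
Rename the coordinates at the first point so that $z$ is a boundary variable occurring in $\ell$, and $y$ is the old $z$. Then $V=(0,m+1,0)$ and $b=0$. We follow the condition
\begin{equation}\label{inv}
\begin{gathered}
c\le m-1,\qquad d\le m+1,\\
\text{and if $d=m+1$, then $k=0$ and either $b=0$ or $c=m-1$.}
\end{gathered}
\end{equation}
It implies that $\ell$ does not involve $y$, since otherwise $b=1$ and $V=(0,m,0)$.

It also implies that the center is a point. Indeed a curve center would be $(u,z)$ with $u\equiv y^n \bmod x$, and $V$ would satisfy $j\ge n(m-k)$. This forces $n=1$. The image of $V$ then has degree $c+d-b-m\le m$, with equality only if it is $x^{m-1}y$. This contradicts $G'=\ell'^m$.

Leaving $z=0$ without a jump would make $\ell'$ involve a non-boundary variable. So every step before the jump is as in Lemma~\ref{vertex}. It preserves \eqref{inv}, except that the $x$-chart may give $c'=m$ when $c=m-1$, $d=m+1$ and $b=0$.

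\emph{The case $c'=m$.} The face $i+k=m$ of $N'$ has the vertex $(m,m+1,0)$. Setting $x=1$, it is described by a polynomial in $y,z$ of degree $\le m+1$, in which the only possible term divisible by $z^m$ is $z^m$. The curve $(x,z)$ is permissible. Suppose that a transversal curve is blown up first. Then $y$ becomes a boundary variable, our vertex becomes $(m,1,0)$, and $(x,z)$ is blown up next. This is not a jump, and it gives order $1$ on $z=0$, which is impossible.

So $(x,z)$ is blown up at once. If the next point lies on $z=0$, its polyhedron contains $(0,m+1,0)$, and \eqref{inv} holds again. Otherwise we have a jump, and the new trace is given by the form $zK(y,z)$ of this face at the point $y=0$, $z=1$. If the face is separable, then $z\mid K$, so the new discriminant has order $\le m$, which is impossible. If it is inseparable, then $\partial_yK$ has degree $\le m$ and order $\ge m$. So it is a form in $y$ and $z+1$. It contains $y^m$ but not $(z+1)^m$. The trace form contains $(z+1)^{m+1}$, so it is not a power of a linear form. This is a contradiction.

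\emph{The jump.} So the period ends with the blowing-up of a point where $F=xz(x+z)^m$, $b=0$ and \eqref{inv} holds. Under the additional hypothesis, the reduced trace on $z=0$ has remained a monomial up to a unit. It is now $x^m$, so $(c,m+1,0)$ is not a vertex and $d\le m$.

Put $u=x+z$, and translate $y$ so that $q'$ is the origin. Consider the form of the face minimizing $(i+k,j)$. It is divisible by $z$, and its term of highest degree in $u$ is $x^{i+1}y^ju^{k+1}$. Put $\tau=1$ if the face is inseparable and its form is congruent to this term modulo squares, and $\tau=0$ otherwise. The face then contains a point where $u$ has exponent $\le k+\tau$. The computation of Lemma~\ref{vertex}(2) gives
\[c'\le c+d-m+\tau,\qquad d'\le m+c'-c\le d+\tau .\]
This proves the lemma if $\tau=0$.

If $\tau=1$, setting $z=0$ shows that $x^{c+2}y^j$ is a square. As $x^{i+1}y^ju^{k+1}$ is not a square, the integers $c,j,k$ are all even. So $c\le m-2$ and $d\le m$, whence $c'\le m-1$ and $d'\le m+1$. If $d'=m+1$, then $V'$ is the image of $x^{i+1}y^ju^{k+1}$, as in Lemma~\ref{vertex}(2).
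\end{proof}

\begin{lemma}\label{high2}
Suppose that a high period follows a jump whose center is a point, and that it starts with $c\le m$ and $d\le m+1$. Then $c$ and $d$ do not increase up to the first point of the next low period. At that point $\ell$ is a boundary variable, whose reduced trace is $z^{m+1}$ up to a unit.
\end{lemma}

\begin{proof}
We only change $y$ and $z$ by multiples of $x$. We claim that, throughout the period,
\begin{itemize}
\item the reduced traces on $x=0$ and on the boundary components are forms of degree $m+1$, up to units;
\item the one on $x=0$ is $z^{m+1}$ if it is pure.
\end{itemize}
This holds at the start. A curve center contained in $x=0$ would be $(x,z)$ and would need $c=m+1$, so there is none.

Suppose that $q'$ lies on one of these divisors, and let $\nu$ be the multiplicity of its reduced trace at $q'$. If $\nu=m$, then $G'$ contains $z^m$, which is excluded. So $\nu=m+1$. Hence this trace is pure, and at $q'$ it is $z^{m+1}$ up to a unit.

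In particular every blowing-up of a point is as in Lemma~\ref{vertex}, so $c$ and $d$ do not increase. A transversal curve center keeps $c$, does not increase $d$, and sends $V$ to a point of degree $\le c\le m$. So it ends the period. While $\eps'=m+1$, the claim is preserved by Lemma~\ref{cone}(1).

Consider now the first low point. If an old boundary component passes through it, its reduced trace is $z^{m+1}$ up to a unit. So its equation divides $G$ and is proportional to $\ell$. Otherwise $\ell$ defines the new divisor. The reduced trace on it is a unit times a polynomial of degree $\le m+1$ and of order $m+1$. This form is pure, since the point is not transverse. By the claim it is $z^{m+1}$, after adding a multiple of $x$ to $z$ if the last step was in the $y$-chart.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Apply Lemma~\ref{low}, Lemma~\ref{high2}, the second part of Lemma~\ref{low}, and Lemma~\ref{high2} again. We reach the first point of a low period where $\ell$ is $x$ or $y$, and where the reduced trace $g$ on $\ell=0$ is $z^{m+1}$ up to a unit.

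The vertex $V=(i,j,k)$ has $i+k\le m-1$. It also has $j\le m$, because $d=m+1$ forces $k\ge1$. If $\ell=y$, this divisor was created in a $y$-chart, and Lemma~\ref{vertex} gives $j+k=d-b\le m-1$. Exchanging $x$ and $y$ if necessary, we may therefore assume that $G=x^m$, and that $N$ contains a point $V$ with $i+k\le m-1$ and $j\le m$.

As long as $G=x^m$, the center and the next point lie on $x=0$. After $n$ steps at the origin of the $y$-chart we have $g=y^nz^{m+1}$, and the image of $V$ has degree $\le2m-1-n$. The initial face is the single point $x^m$, so $n\le m-2$. No curve is permissible during these steps.

The first step of another type makes $g$ a monomial with all its exponents $<m$, up to a unit. This property is kept by all later steps on $x=0$. So the initial form of $g$ is never an $m$-th power of a linear form. By purity $G=x^m$ forever, and there is no further jump. This contradicts Proposition~\ref{jumps}.
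\end{proof}

\section{Desingularization algorithm}\label{s7}

\subsection{Lowering \texorpdfstring{$\omega$}{omega}}

\begin{proposition}\label{lower}
In the setting of \S\ref{boundary}, suppose that $\omega\le m$ with $m\ge1$. After finitely many blowing-ups of singular closed points and of permissible curves, $\omega<m$ everywhere.
\end{proposition}

\begin{proof}
Take an $m$-curve, make it permissible by Lemma~\ref{curves}(2), and blow it up. Do this for all the initial $m$-curves and for the $m$-curves dominating them. At their generic points we are following Lipman's sequence (\cite{Liu}, Theorem 3.4), so this process stops. The remaining $m$-curves satisfy $(*)$, by Lemma~\ref{forest}(2). Now repeat the following as long as there are top points.
\begin{enumerate}[\rm (a)]
\item If there is a top point at which no curve is permissible, blow it up.
\item Otherwise choose an $m$-curve which contains top points and is permissible at all of them. Make it permissible at its other points by Lemma~\ref{curves}(2), and blow it up.
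\end{enumerate}
The curve in (b) exists. Indeed, if a curve is not permissible at one of its top points, we pass to a curve which is permissible there. This walk in the incidence graph never turns back, so it stops by $(*)$.

Suppose that the process is infinite. Call \emph{parent} of a center the last previous center containing its image. By Lemma~\ref{curves}(1), each stage has finitely many $m$-curves, finitely many points as in (a), and finitely many points where an $m$-curve is not permissible. So each center has finitely many children, and finitely many centers have no parent. K\"onig's lemma gives an infinite chain of centers.

By Lipman's theorem, this chain does not end with curves dominating one another. So it lies over a sequence of closed points which are blown up infinitely often. These are top points. Indeed, the centers above a non-top point only serve to prepare the finitely many curves dominating the $m$-curves through it. We have found a persistent sequence, against Theorem~\ref{finite}.
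\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{blow}, it is enough to reach $\lambda\le1$ by blowing-up regular centers with $\lambda\ge2$.

(1) There are finitely many singular points of codimension $2$. Make the closure of such a point regular by blowing-up closed points, and then blow it up. Repeat this with the singular points lying above the original ones. The process stops by Lipman's theorem. The singular locus now lies over finitely many closed points of codimension $3$. We treat these one at a time, starting with the empty boundary.

(2) The function $\omega$ is bounded, by Lemma~\ref{curves}(1). Apply Proposition~\ref{lower} until $\omega\le0$.

(3) At a point lying on two boundary components $x=0$ and $z=0$, we now have $F=M$, or $F=My$ with $y$ a non-boundary variable. Indeed, if $p=2$ a separable point has $M\mid G$, so it lies on at most one component. Hence the curve $(x,z)$ has $\lambda=2$. Blowing it up separates the two components, keeps $\omega\le0$, and adds no boundary component. After finitely many such steps the boundary components are disjoint, and $\lambda\le2$ everywhere.

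(4) Replace the boundary with the empty one. The singular closed points then have $\omega=1$ if $p=2$, and $\omega=2$ otherwise. Apply Proposition~\ref{lower} with this value of $m$. All the centers have $\lambda=2$, so the boundary stays empty. At the end $\omega<m$, which means that $\lambda\le1$.
\end{proof}

\subsection{Simultaneous resolution of singularities}

The next statement is the analogue for threefolds of \cite{Liu}, Corollary 3.12.

\begin{corollary}\label{sim}
Let $f\colon X\to S$ be a finite surjective morphism of degree $2$ between integral separated noetherian excellent schemes of dimension $3$. Suppose that the closed points of $S$ have perfect residue fields. Then there are proper birational morphisms $\tilde X\to X$ and $\tilde S\to S$, with $\tilde X$ and $\tilde S$ regular, such that $f$ extends to a finite flat morphism $\tilde X\to\tilde S$.
\end{corollary}

\begin{proof}
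By \cite{CP}, Theorem 1.1, there is a proper birational morphism $Z\to S$ with $Z$ regular. The normalization of $Z$ in $K(X)$ is a normal double cover, by Example~\ref{flat}. Apply Theorem~\ref{main} to it.
\end{proof}

\end{document}
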